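\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introA}{Theorem 5.1}
\newtheorem*{introB}{Corollary 5.2}
\newtheorem*{introC}{Theorem 3.2}
\newtheorem*{introD}{Corollary 3.4}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
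\newcommand{\A}{\mathbb{A}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ld}{ld}

\title[Log canonicity and $F$-purity]{Log canonicity and $F$-purity beyond\\ algebraically independent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi proved that a log canonical pair is of dense $F$-pure type if the coefficients of its equations are algebraically independent. We weaken this hypothesis in three ways. First, under a non-defectivity condition on the monomials, it is enough that the coefficients lie in a fixed Zariski open set and that, for each component of the configuration of monomials, at most two moduli are algebraically independent. In particular, the $F$-pure threshold of a Zariski general form that cannot be defined over $\Qb$ equals its log canonical threshold on a dense set of reductions. Second, for arbitrary monomials, one transcendental parameter in a general pencil is enough. Finally, Zariski general coefficients, algebraic or not, are enough for ideals with a spare generator.
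\end{abstract}

\maketitle

\section*{Introduction}

A pair in characteristic zero is log canonical if a dense set of its reductions to positive characteristic is sharply $F$-pure (\cite{HW}, \cite[Remark 2.5]{Ta}). The converse is an open problem \cite[Conjecture 2.4]{Ta}. Takagi \cite[Theorem 2.11]{Ta} deduced it from the weak ordinarity conjecture of Musta\c{t}\u{a} and Srinivas \cite{MS}. Unconditional results cover isolated singularities whose minimal log canonical strata have dimension at most two \cite{FT}, and equations with few monomials \cite{ST}, \cite{Sh}. For equations with arbitrary monomials, Hern\'andez \cite{He} and Takagi \cite[Theorem 4.1]{Ta} proved the converse when the coefficients are algebraically independent over $\Q$. This paper shows that far less transcendence is needed.

We fix nonempty finite sets $A_1,\dots,A_\nu\subset\Z_{\ge0}^n\setminus\{\mathbf 0\}$, a partition $\{1,\dots,\nu\}=I_1\sqcup\dots\sqcup I_l$ and positive rational numbers $\tau_1,\dots,\tau_l$. Let $\mathbf S$ be the affine space with coordinates $u_{ia}$, $a\in A_i$. A point $\gamma\in\mathbf S(\C)$ with nonzero coordinates defines
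$$h_i=\sum_{a\in A_i}\gamma_{ia}x^a,\qquad Z_j=V(h_i\mid i\in I_j)\subset\A^n,\qquad Z_\gamma=\sum_{j=1}^l\tau_jZ_j .$$
We study the pair $(\A^n;Z_\gamma)$ at the origin. Our theorems apply equally to the pairs $(X;tV(\ba)+\frac1rV(J_X))$ of \cite[Theorem 4.1]{Ta}, which correspond to $Z_\gamma=cX+tV(\ba)$ with $c=\codim X$ (see Lemma \ref{toX}). We read the hypothesis of that theorem as the independence of all the coefficients together, which is how its proof uses it.

If $(\A^n;Z_\gamma)$ is log canonical at $0$ for some $\gamma$, a linear program selects a set $\sA$ of monomials, which we call a principal configuration (see Definition \ref{weighting}). For one polynomial, $\sA$ consists of the exponents on a face of the Newton polytope. A configuration is \textit{non-defective} if the dual of its projective toric variety is a hypersurface. This holds, for instance, unless the configuration lies in two parallel hyperplanes of its affine span (see \cite{FI}). Our main result is the following.

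\begin{introA}
Suppose that a principal configuration is a union $\sA_1\sqcup\dots\sqcup\sA_q$ of subsets with linearly independent spans, each of which is a point or is non-defective. Then there exist a dense Zariski open set $U\subset\mathbf S$ and smooth morphisms $\psi_k:U\to\A^{e_k}$, all defined over $\Qb$, such that $(\A^n;Z_\gamma)$ is of dense sharply $F$-pure type at $0$ for every $\gamma\in U(\C)$ with
$$\trdeg_\Q\Q(\psi_k(\gamma))\ge\min\{e_k,2\}\qquad(k=1,\dots,q).$$
If $\sA_k$ is not of K3 type, then $2$ can be replaced by $1$ in the $k$-th condition.
\end{introA}

The coordinates of $\psi_k$ are the moduli of a Calabi--Yau pair attached to $\sA_k$, and K3 type is a condition on its Hodge structure (see Definition \ref{K3}). Thus the amount of transcendence required does not grow with the number of monomials in $\sA_k$. For homogeneous polynomials we obtain:

\begin{introB}
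Let $d\ge n\ge2$. There exists a dense Zariski open set $U$ of forms of degree $d$ in $n$ variables with the following property. If $f\in U(\C)$ is not $GL_n(\C)$-equivalent to a form with coefficients in $\Qb$, then $\fpt_0(f_\fp)=\lct_0(f)$ for a dense set of reductions $f_\fp$ of $f$.
\end{introB}

Two further results need no condition on the configuration. The first contains Takagi's theorem.

\begin{introC}
Suppose that $(\A^n;Z_\gamma)$ is log canonical at $0$ for some $\gamma$. There exists a nonzero polynomial $\Theta$ on $\mathbf S\times\mathbf S$ with integer coefficients such that $(\A^n;Z_{\gamma_0+\lambda\gamma_1})$ is of dense sharply $F$-pure type at $0$ whenever $\Theta(\gamma_0,\gamma_1)\ne0$ and $\lambda$ is transcendental over $\Q(\gamma_0,\gamma_1)$.
\end{introC}

The second, Theorem \ref{spare}, involves no transcendence and applies to ideals defined over $\Q$. Here is a special case.

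\begin{introD}
Let $\bb\subset(x_1,\dots,x_n)$ be a nonzero monomial ideal, and let $\ba$ be generated by $\nu\ge\lct_0(\bb)+1$ Zariski general linear combinations of its monomial generators. There exist an integer $N$ and a model of $\ba$ such that $\fpt_0(\ba_\fp)=\lct_0(\ba)$ for all reductions of characteristic $p\equiv1 \bmod N$.
\end{introD}

As in \cite{He} and \cite{Ta}, $F$-purity is detected by a polynomial $H_p$ in the coefficients, and the problem is to show that $H_p$ does not vanish on the reductions of the $\Qb$-Zariski closure $Y$ of $\gamma$. We use the fact that Hasse invariants satisfy Picard--Fuchs equations, which goes back to Igusa and Katz \cite{Ka1}; see \cite{Og} for Calabi--Yau families and \cite{AS} for hypergeometric systems. It settles the case where the relevant variation of Hodge structure stays irreducible on $Y$. An argument with the crystalline Frobenius extends this to the case where the factor containing the volume form has multiplicity one. We then confine the remaining subvarieties to a proper closed set by the geometric Zilber--Pink theorem of Baldi, Klingler and Ullmo \cite{BKU}. These subvarieties are closely related to non-rigid families, which Chen, Hu, Sun and Zuo \cite{CHSZ} studied by means of unlikely intersections.

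We do not prove the full conjecture. Remark \ref{limits} lists what is left open for general coefficients.

\section{Preliminaries}

\subsection{Weightings and Hasse polynomials}
We follow \cite[Sections 1 and 2]{Ta} for singularities of pairs, models and dense sharply $F$-pure type.

\begin{defn}\label{weighting}
A \textit{weighting} is a family $\sigma=(\sigma_{ia})_{a\in A_i}$ of nonnegative rational numbers such that
$$t_i:=\sum_{a}\sigma_{ia}\le1,\qquad \sum_{i\in I_j}t_i=\tau_j,\qquad b:=\sum_{i,a}\sigma_{ia}a\le\mathbf 1 .$$
It is \textit{principal} if $b_1+\dots+b_n$ is minimal among the weightings with the same $(t_i)$, and its support is maximal among those with the same $(t_i)$ and $b$. In this case we call
$$\sA=\{(\mathbf e_i,a)\mid\sigma_{ia}>0\}\subset\Z^\nu\times\Z^n$$
a \textit{principal configuration}.
\end{defn}

Every weighting can be replaced by a principal one with the same $(t_i)$. The next lemma is the first half of the proof of \cite[Theorem 4.1]{Ta}.

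\begin{lem}\label{exists}
If $(\A^n;Z_\gamma)$ is log canonical at $0$ for some $\gamma$, then a weighting exists.
\end{lem}

\begin{proof}
Let $0<\epsilon<1$. The summation formula for multiplier ideals gives $t_i\ge0$ with $\sum_{i\in I_j}t_i=(1-\epsilon)\tau_j$ such that $(\A^n,\sum t_i\operatorname{div}h_i)$ is klt at $0$. In particular $t_i<1$. Howald's theorem \cite{Ho}, applied to the term ideals of the $h_i$, gives real $\sigma_{ia}\ge0$ with $\sum_a\sigma_{ia}=t_i$ and $\sum\sigma_{ia}a\le\mathbf 1$. Letting $\epsilon\to0$, we see that the rational polytope in Definition \ref{weighting} is nonempty.
\end{proof}

A \textit{datum} consists of nonempty finite sets $B_1,\dots,B_s\subset\Z^n_{\ge0}$ and positive rational numbers $\sigma_{ia}$, $a\in B_i$, such that $t_i\le1$, $b\le\mathbf 1$, and the lattice $M$ generated by the differences $a-a'$ ($a,a'\in B_i$, $1\le i\le s$) satisfies
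\begin{equation}\label{pointed}
M_\R\cap\R^n_{\ge0}=\{0\}.
\end{equation}
A principal weighting, restricted to its support, is a datum: a nonzero rational vector in $M_\R\cap\R^n_{\ge0}$ would allow us to decrease $b$ without changing the $t_i$. The restriction of a datum to a nonempty subset of its configuration $\{(\mathbf e_i,a)\mid a\in B_i\}$ is again a datum.

Let $N$ be a common denominator of the $\sigma_{ia}$. For a prime $p\equiv1\bmod N$, the \textit{Hasse polynomial} $H_p\in\F_p[u]$ of the datum is the coefficient of $x^{(p-1)b}$ in $\prod_i(\sum_{a\in B_i}u_{ia}x^a)^{(p-1)t_i}$. If we list the configuration as $(\alpha_j)$, then
\begin{equation}\label{Hp}
H_p=\prod_i\bigl((p-1)t_i\bigr)!\cdot\sum_{w}\prod_j\frac{u_j^{w_j}}{w_j!},
\end{equation}
where $w$ runs over the nonnegative integer solutions of $\sum w_j\alpha_j=(p-1)\sum\sigma_j\alpha_j$.

\begin{lem}\label{hasse}
\textup{(1)} $H_p$ is nonzero and has degree less than $p$ in each variable.

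\textup{(2)} If the configuration is a union of subsets with linearly independent spans, then $H_p$ is a nonzero constant times the product of their Hasse polynomials.

\textup{(3)} Suppose that the datum comes from a principal weighting. If $\gamma$ is a point of $\mathbf S$ over a field of characteristic $p$ and $H_p(\gamma)\ne0$, then $x^{(p-1)b}$ appears in $\prod h_i^{(p-1)t_i}$. Hence
\begin{equation}\label{F}
\mathcal I_{Z_1}^{(p-1)\tau_1}\cdots\mathcal I_{Z_l}^{(p-1)\tau_l}\not\subseteq(x_1^p,\dots,x_n^p).
\end{equation}
\end{lem}

\begin{proof}
All factorials in \eqref{Hp} are of integers less than $p$, and $w=(p-1)\sigma$ is a solution. This gives (1). In (2) the set of solutions is a product. For (3), the maximality of the support shows that monomials outside $\sA$ do not contribute to the coefficient of $x^{(p-1)b}$.
\end{proof}

Let $\gamma\in\mathbf S(\C)$ and let $B\subset\C$ be a finitely generated ring containing its coordinates. We say that $\gamma$ is \textit{good} if, for every sufficiently divisible $N'$, condition \eqref{F} holds at a dense set of closed points of $\Spec B$ of characteristic $p\equiv1\bmod N'$. This does not depend on $B$. By the Fedder type criterion \cite[Lemma 1.5]{Ta}, if $\gamma$ is good then $(\A^n;Z_\gamma)$ is of dense sharply $F$-pure type at $0$. Our proofs always establish that $\gamma$ is good, so the following lemma transfers them to the setting of \cite{Ta}.

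\begin{lem}\label{toX}
Suppose that $l=2$ and that $X=Z_1$ is a normal $\Q$-Gorenstein variety of codimension $c=\tau_1$, not contained in $Z_2$. Let $r$ be its Gorenstein index and $J_X$ its l.c.i.~defect ideal, and put $Z'=\tau_2Z_2|_X+\frac1rV(J_X)$. If $(X;Z')$ is log canonical at $0$, then a weighting exists. If $\gamma$ is good, then $(X;Z')$ is of dense sharply $F$-pure type at $0$.
\end{lem}

\begin{proof}
The first assertion follows from inversion of adjunction \cite[Remark 3.3]{Ta} and Lemma \ref{exists}. For the second, put $g_k=\sum_{i\in I_1}y_{ki}h_i$ for $k=1,\dots,c$, with $y_{ki}\in\C$ algebraically independent over $B$. Modulo $p$, every product of $c(p-1)$ of the $h_i$, $i\in I_1$, is a unit times the coefficient of some monomial in $y$ in $(g_1\cdots g_c)^{p-1}$. Hence
$$(g_1\cdots g_c)^{p-1}\mathcal I_{Z_2}^{(p-1)\tau_2}\not\subseteq(x_1^p,\dots,x_n^p)$$
at a dense set of closed points of $\Spec B[y]$ with $p\equiv1\bmod r$. By the claim in the proof of \cite[Theorem 3.2]{Ta}, on a suitable model $(g_1\cdots g_c)^{p-1}$ lies in $g^{(p-1)/r}(\mathcal I_X^{[p]}:\mathcal I_X)+\mathcal I_X^{[p]}$ near $0$, where $g|_X\in J_X$. We conclude by \cite[Lemma 1.5]{Ta}.
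\end{proof}

A real exponent $\tau_2$ causes no difficulty. The values of $\tau_2$ for which the conditions of Definition \ref{weighting} have a real solution form an interval with rational end points, so $\tau_2$ may be increased to a rational number.

\subsection{Monodromy and Hodge loci}
We use the following four results. Base varieties are smooth, connected and quasi-projective over $\C$.

\smallskip
(H1) (Deligne \cite[Proposition 1.13]{De2}.) A polarizable complex variation of Hodge structure is a direct sum $\bigoplus V_i\otimes W_i$, where the $V_i$ are variations whose local systems are irreducible and pairwise non-isomorphic, and the $W_i$ are constant complex Hodge structures.

(H2) (Deligne, Andr\'e \cite{An}.) The connected algebraic monodromy group of a polarizable integral variation is a semisimple normal subgroup of its generic Mumford--Tate group.

(H3) (Baldi--Klingler--Ullmo \cite[Theorem 3.1]{BKU}.) Let $\Phi:S\to\Gamma\backslash D$ be the period map of a polarizable integral variation whose adjoint generic Mumford--Tate group is $\Q$-simple. There is a proper closed subset of $S$ such that every special subvariety $Y$ not contained in it, with $\dim\Phi(Y)>0$, satisfies
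\begin{equation}\label{typical}
\dim\Phi(Y)=\dim\Phi(S)-\codim(D_Y,D).
\end{equation}
Here $D_Y\subset D$ is the Mumford--Tate domain of $Y$.

(H4) (Beukers--Heckman, Gabber, Kazhdan--Margulis; see \cite[Theorem 1.4]{Ka2}.) A semisimple Lie subalgebra of $\End(V)$ that acts irreducibly and is normalized by a pseudo-reflection is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. A \textit{pseudo-reflection} is an element $g\in GL(V)$ with $\rank(g-1)=1$.

\section{The variation of Hodge structure of a datum}

In this section we realize $H_p$ as the Hasse invariant of a family of Calabi--Yau pairs. We fix a datum and work over $\Qb$.

Let $S$ be the affine space with coordinates $u_{ia}$, $a\in B_i$, and let $T$ be the torus with character lattice $M$ and invariant volume form $d\log x$. Choose $a_i\in B_i$ and put
$$f_i=\sum_{a\in B_i}u_{ia}x^{a-a_i},\qquad \beta=\sum_{i,a}\sigma_{ia}(a-a_i),\qquad \Omega=x^\beta\prod_if_i^{-t_i}\,d\log x .$$
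For a linear form $\rho$ on $M$, put
$$\ld(\rho)=\sum_{i,a}\sigma_{ia}\Bigl(\rho(a-a_i)-\min_{a'\in B_i}\rho(a'-a_i)\Bigr).$$
This is positive if $\rho\ne0$. If $\rho$ is primitive and $u$ is general, the multivalued form $\Omega$ has order $\ld(\rho)-1>-1$ along the toric divisor given by $\rho$.

Let $\overline T$ be a smooth projective toric compactification of $T$ whose fan refines the normal fans of the convex hulls of all $B_i$. Each $f_i$ defines a member $D_i$ of a base point free linear system on $\overline T$. For general $u$, the $D_i$ and the toric boundary form a simple normal crossing divisor. Let $I$ be a maximal subset of $\{i\mid t_i=1\}$ such that $\bigcap_{i\in I}D_i\neq\emptyset$ for general $u$; it may be empty. Put $m=\rank M-|I|$ and
$$\sC=\{(x,u)\in\overline T\times S\mid x\in D_i\text{ for all }i\in I\}.$$
Then $\sC$ is a vector bundle over $\overline T$.

The $N$-th power of $z=x^\beta\prod_{i\notin I}f_i^{-t_i}$ is a rational function on $\sC$. Let $\sP\to\sC$ be a $\mu_N$-equivariant projective resolution of the cover of degree $N$ obtained by adjoining $z$; it may be disconnected. The residue of $\Omega$ along the $D_i$, $i\in I$, is a relative $m$-form $\omega$ on $\sP$.

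Let $S^\circ\subset S$ be a small dense open set, over which $\sC$ and $\sP$ are smooth. The Stein factorization of $\sC\to S$ gives a connected finite \'etale cover $\pi:S'\to S^\circ$. Let $\sH\subset H^m_{\mathrm{dR}}(\sP/S')$ be the eigenspace on which $\mu_N$ acts as it does on $z$, with its Gauss--Manin connection $\nabla$. We shrink $S^\circ$ freely.

\begin{lem}\label{CY}
\textup{(1)} $F^m\sH$ is a line bundle generated by $\omega$.

\textup{(2)} There exists a smooth morphism $\psi:S^\circ\to\A^e$ over $\Qb$ such that a tangent vector $\xi$ of $S'$ satisfies $\nabla_\xi\omega\in\C\omega$ if and only if $d(\psi\circ\pi)(\xi)=0$.
\end{lem}

\begin{proof}
(1) By \eqref{pointed}, $\{v\in M_\R\mid v\ge-\mathbf 1\}$ is a polytope. Let $T'$ be its toric variety. Every ray of its fan is spanned by the restriction $\rho_k$ to $M$ of a coordinate function, and $\ld(\rho_k)\le b_k\le1$. Hence, for general $u$, the divisor $\Delta'=-\operatorname{div}_{T'}\Omega$ is effective, and $K_{T'}+\Delta'\sim_\Q0$.

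Computing discrepancies on $\overline T$, we see that $(T',\Delta')$ is log canonical and that all its log canonical centers meet $T$, where the pair has simple normal crossings. So the pair is dlt. Its minimal log canonical centers include the closures $C$ of the components of $T\cap\bigcap_{i\in I}D_i$ (we take $C=T'$ if $I=\emptyset$). By adjunction \cite[Theorems 4.16 and 4.19]{Ko}, $C$ is normal, $\Delta_C=-\operatorname{div}_C\omega$ is effective, and $(C,\Delta_C)$ is klt with $K_C+\Delta_C\sim_\Q0$.

Since the pair is klt, $\omega$ is regular on the corresponding fiber of $\sP\to S'$. Any other regular $m$-form in the eigenspace is $g\omega$ with $g$ a rational function on $C$. Along each prime divisor of $C$ we have $\operatorname{ord}g+\operatorname{ord}\omega>-1$ and $\operatorname{ord}\omega\le0$. Thus $g$ has no poles and is constant.

(2) Ambro \cite[Proposition 2.1 and Theorem 2.2]{Am} proved that, for a family of projective klt pairs with $K+\Delta\sim_\Q0$, the kernel of $\xi\mapsto\nabla_\xi\omega\bmod\omega$ is generically the kernel of the Kodaira--Spencer map, and that it is a foliation with algebraic leaves. The minimal log canonical centers of $(T',\Delta')$ are crepant birational to one another \cite[Theorem 4.40]{Ko}. So the foliation does not depend on the component $C$, and it descends to $S^\circ$. It is defined over $\Qb$, and hence so is its field of rational first integrals. We take for the coordinates of $\psi$ a transcendence basis of this field.
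\end{proof}

We also write $\psi$ for $\psi\circ\pi$. For a smooth connected variety $Y$ mapping to $S'_\C$, let $V_Y\subset\sH|_Y$ be the smallest subconnection containing $\omega$. Its fiber at any point is spanned by the derivatives of $\omega$ of all orders along $Y$. We put $V=V_{S'}$, which is defined over $\Qb$.

\begin{lem}\label{irr}
$V_Y$ is an irreducible subvariation of Hodge structure, and it remains irreducible on connected finite \'etale covers of $Y$.
\end{lem}

\begin{proof}
Decompose $\sH|_Y$ as in (H1). Since $F^m\sH$ has rank one, it is the product of the top Hodge pieces of one $V_i$ and of $W_i$, both of rank one. If $w_0$ spans the latter, then $V_Y=V_i\otimes w_0$. The formation of $V_Y$ commutes with \'etale base change, which gives the last assertion.
\end{proof}

Choose models of $\sP\to S'\to S^\circ$ over $R=\sO_K[1/n_0]$, where $K$ is a number field containing $\mu_N$. After enlarging $n_0$, we may assume that the family is smooth and projective, that $\pi$ is finite \'etale, that Hodge and de Rham cohomology are locally free and commute with base change, that Lemma \ref{CY} (1) holds over $R$, and that $V$ extends to a $\nabla$-stable subbundle containing $\omega$.

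\begin{lem}\label{cartier}
Let $\fp$ be a prime of $R$ of characteristic $p\equiv1\bmod N$. The Cartier operator defines a horizontal $\sO$-linear map $\kappa:\sH_\fp\to\sO_{S'_\fp}$ with $\kappa(\omega)=H_p$. This map is nonzero on the fiber of $V$ at every point of $S'_\fp$.
\end{lem}

\begin{proof}
The edge map of the conjugate spectral sequence, followed by the relative Cartier operator, is a map $\sH_\fp\to\mathrm{Fr}^*(F^m\sH_\fp)$, where $\mathrm{Fr}$ is the absolute Frobenius of $S'_\fp$. It preserves the eigenspace because $p\equiv1\bmod N$. It is horizontal for the canonical connection on the target \cite[Section 7]{Ka1}. We write it as $\eta\mapsto\kappa(\eta)\,\mathrm{Fr}^*\omega$.

To compute $\kappa(\omega)$, write
$$\Omega=\Bigl(x^\beta\prod f_i^{-t_i}\Bigr)^p\cdot x^{-(p-1)\beta}\prod f_i^{(p-1)t_i}\,d\log x .$$
The Cartier operator keeps the monomials $x^{(p-1)\beta+pv}$, $v\in M$, of $\prod f_i^{(p-1)t_i}$. If such a monomial occurs, then $(p-1)b+pv\in\Z^n_{\ge0}$. Since $b\le\mathbf 1$, this gives $v\ge0$, and so $v=0$ by \eqref{pointed}. Thus $\Omega$ is sent to $H_p\,\mathrm{Fr}^*\Omega$. The Cartier operator commutes with residues, so $\kappa(\omega)=H_p$.

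Let $u^w$ be a monomial of maximal degree in $H_p$. By Lemma \ref{hasse} (1), $\kappa(\nabla_\partial^w\omega)=\partial^wH_p$ is a nonzero constant. Since $\nabla_\partial^w\omega$ is a section of $V$, the last assertion follows.
\end{proof}

\section{The correspondence for pencils and for ideals with spare generators}

The results of this section hold for every configuration. They rest on the following proposition, in which $\Theta$ does not depend on $p$.

\begin{prop}\label{lines}
Let $S=S_1\times\dots\times S_q$ be a decomposition into coordinate subspaces, and let $\Lambda\subset S$ be a linear subspace, defined by a primitive sublattice, that surjects onto each $S_k$. There exists a nonzero polynomial $\Theta$ on $S\times\Lambda$ with integer coefficients such that
$$H_p(u_1+\lambda_1v_1,\dots,u_q+\lambda_qv_q)$$
is a nonzero polynomial in $\lambda_1,\dots,\lambda_q$ for every point $(u,v)$ of $S\times\Lambda$ with $\Theta(u,v)\ne0$ over a field of characteristic $p\equiv1\bmod N$.
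\end{prop}

\begin{proof}
Let $\partial_k$ be the derivation on $S'\times\Lambda$ in the direction $v_k\in S_k$. We first work over $\C$.

Let $(y,v)$ be a general point of $S'\times\Lambda$ and put $u=\pi(y)$. Let $L\subset E$ be the components through $y$ of the inverse images in $S'$ of $u+\C v_k$ and $u+S_k$. The former is a general line in the latter affine space. By Zariski's theorem on fundamental groups, $\pi_1(L)\to\pi_1(E)$ is surjective. Hence $V_E|_L$ is irreducible by Lemma \ref{irr}, and so $V_L=V_E|_L$. Therefore, on a dense Zariski open subset $O\subset S'\times\Lambda$ and for each $k$, the vectors $\nabla_{\partial_k}^j\omega$, $j\ge0$, span the same space as all the derivatives of $\omega$ along $S_k$.

We claim that the vectors $\nabla_{\partial_1}^{j_1}\cdots\nabla_{\partial_q}^{j_q}\omega$ span $V_y$ for $(y,v)\in O$. Let $\phi$ be a flat linear form on $V$ near $y$ that kills them. The analytic function $\phi(\omega)$ vanishes near $u$ on $u+\C v_1+\dots+\C v_q$. By the property of $O$ for $k=1$, it vanishes near $u$ on $u+S_1+\C v_2+\dots+\C v_q$. Repeating this for $k=2,\dots,q$, we find that it vanishes identically. So $\phi=0$, which proves the claim.

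Choose $\rank V$ of these derivatives that are generically a basis. Since $\pi$ is finite, there is a nonzero $\Theta$ with integer coefficients, divisible by $n_0$, such that over $\{\Theta\neq0\}$ the point $u$ lies in the model of $S^\circ$ and the chosen derivatives are a basis of the model of $V$. If the polynomial in the statement were zero, $\kappa$ would kill this basis at a point over $u$. This contradicts Lemma \ref{cartier}.
\end{proof}

\begin{thm}\label{pencil}
Suppose that $(\A^n;Z_\gamma)$ is log canonical at $0$ for some $\gamma$. There exists a nonzero polynomial $\Theta$ on $\mathbf S\times\mathbf S$ with integer coefficients such that $(\A^n;Z_{\gamma_0+\lambda\gamma_1})$ is of dense sharply $F$-pure type at $0$ whenever $\Theta(\gamma_0,\gamma_1)\ne0$ and $\lambda$ is transcendental over $\Q(\gamma_0,\gamma_1)$.
\end{thm}

\begin{proof}
Take a principal weighting and apply Proposition \ref{lines} with $q=1$ and $\Lambda=S$. We multiply $\Theta$ by the coordinates of the second factor $\mathbf S$, so that $\gamma_0+\lambda\gamma_1$ has nonzero coordinates. Put $B_0=\Z[\gamma_0,\gamma_1,1/\Theta(\gamma_0,\gamma_1)]$. Over each closed point of $\Spec B_0$ of characteristic $p\equiv1\bmod N$, the function $H_p(\gamma_0+\lambda\gamma_1)$ is nonzero at all but finitely many points of the fiber of $\Spec B_0[\lambda]$. By Dirichlet's theorem and Lemma \ref{hasse} (3), $\gamma_0+\lambda\gamma_1$ is good.
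\end{proof}

To recover \cite[Theorem 4.1]{Ta}, let $\gamma$ have algebraically independent coordinates. Choose $\lambda$ and the coordinates of $\gamma_1$ algebraically independent over $\Q(\gamma)$, and put $\gamma_0=\gamma-\lambda\gamma_1$.

\begin{thm}\label{spare}
Suppose that there is a weighting with the following property: for each $i$ with $t_i>0$ there is an index $i^*$ in the same set $I_j$ as $i$ with $A_{i^*}=A_i$ and $t_{i^*}=0$. \textup{(}The $i^*$ need not be distinct.\textup{)} Then there exist an integer $N$ and a nonzero polynomial $\Theta$ on $\mathbf S$ with integer coefficients such that \eqref{F} holds for every $\gamma$ with $\Theta(\gamma)\ne0$ over a field of characteristic $p\equiv1\bmod N$. In particular, every $\gamma\in\mathbf S(\C)$ with $\Theta(\gamma)\ne0$ is good.
\end{thm}

\begin{proof}
We may assume that the weighting is principal. Decompose $S$ according to the index $i$. Let $u_i$ and $v_i$ be the vectors of coefficients of the monomials of $B_i$ in $h_i$ and in $h_{i^*}$. As $\gamma$ varies, $(u,v)$ runs through $S\times\Lambda$, where $\Lambda$ surjects onto each factor. Take $\Theta$ from Proposition \ref{lines}. If $\Theta(\gamma)\ne0$, then $x^{(p-1)b}$ appears in $\prod_i(h_i+\lambda_ih_{i^*})^{(p-1)t_i}$, where the $\lambda_i$ are indeterminates. This product lies in the extension of the ideal on the left of \eqref{F}.
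\end{proof}

\begin{cor}\label{monomial}
Let $\bb\subset(x_1,\dots,x_n)$ be a nonzero monomial ideal, and let $\ba$ be generated by $\nu\ge\lct_0(\bb)+1$ Zariski general linear combinations of its monomial generators. There exist an integer $N$ and a model of $\ba$ such that $\fpt_0(\ba_\fp)=\lct_0(\ba)$ for all reductions of characteristic $p\equiv1 \bmod N$.
\end{cor}

\begin{proof}
Put $\tau=\lct_0(\bb)$. By \cite{Ho} there are rational $\sigma_a\ge0$, indexed by the generators of $\bb$, with $\sum\sigma_a=\tau$ and $\sum\sigma_aa\le\mathbf 1$. Put $\sigma_{ia}=\sigma_a/(\nu-1)$ for $i<\nu$ and $\sigma_{\nu a}=0$. Theorem \ref{spare} gives $\fpt_0(\ba_\fp)\ge\tau$, and hence $\lct_0(\ba)\ge\tau$. The opposite inequalities hold because $\ba\subset\bb$ and both thresholds of the monomial ideal $\bb$ equal $\tau$.
\end{proof}

\begin{eg}
The spare generator cannot be omitted. Let $\bb=(x_1,x_2,x_3)^3$, so that $\lct_0(\bb)=1$, and let $\nu=1$. Given $N$, the cubics with complex multiplication by a field not contained in $\Q(\mu_N)$ are Zariski dense. Each of them is supersingular, and hence not $F$-pure, in infinitely many characteristics $p\equiv1\bmod N$. So no $N$ and $\Theta$ as in Theorem \ref{spare} exist.
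\end{eg}

\section{Hasse polynomials along subvarieties}

In this section $Y$ denotes a smooth irreducible locally closed subvariety of $S'$ defined over $\Qb$. We first give a criterion for $H_p$ not to vanish on $Y$, and then show that most $Y$ satisfy it.

\begin{prop}\label{frob}
Suppose that $V_Y$ has multiplicity one in the local system $V|_Y$. Then there is a number field $K'$ such that $H_p$ is not identically zero on $Y_\fp$ for all but finitely many primes $\fp$ whose characteristic $p$ splits completely in $K'$.
\end{prop}

\begin{proof}
Enlarge $K$ so that $Y$ is defined over $K$ and has a point $y\in Y(K)$. Let $P$ be the fiber of $\sP$ over $y$, and let $E\subset\End H^m(P_\C,\Q)$ be the commutant of $\pi_1(Y_\C,y)$. It is a semisimple algebra. Let $Q$ be a smooth projective compactification over $K$ of $\sP_Y\times_Y\sP_Y$. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{De1}, $E$ is the image of
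$$H^{2m}(Q)(m)\to H^{2m}(P\times P)(m)\to\End H^m(P).$$
The same formula defines algebras $E_{\mathrm{dR}}$ and $E_p$ in de Rham and $p$-adic \'etale cohomology. They correspond under the comparison isomorphisms, and so do their centers $Z(E)$, $Z(E_{\mathrm{dR}})$ and $Z(E_p)$.

\begin{cl}
There is a finite extension $K'/K$ such that, if $p$ is large and splits completely in $K'$, then the crystalline Frobenius of $P_\fp$ commutes with $Z(E_{\mathrm{dR}})$ for all $\fp\mid p$.
\end{cl}

\begin{proof}[Proof of Claim]
The algebra $Z(E_p)=Z(E)\otimes\Q_p$ is \'etale, of dimension independent of $p$. So the Galois group of $K$ acts on it through a finite group of bounded order. Let $p\nmid n_0$ be unramified in $K$. The action is unramified at the primes not dividing $n_0p$. At the primes dividing $p$ it is crystalline, by the comparison theorem \cite{Fa}, \cite{Ts}. A crystalline representation with finite image is unramified. Thus the action is unramified outside $n_0$.

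By the Hermite--Minkowski theorem, a single finite extension $K'$ trivializes these actions for all such $p$. If $p$ splits completely in $K'$, then $K_\fp=\Q_p$ and $Z(E_p)$ is a trivial representation of its Galois group. Hence Frobenius acts trivially on $D_{\mathrm{cris}}(Z(E_p))=Z(E_{\mathrm{dR}})\otimes_K K_\fp$.
\end{proof}

Let $\varepsilon$ be the central idempotent of $E_\C$ that projects onto the isotypic component of $V_Y$. We may assume that $K$ was chosen so that $\varepsilon\in Z(E_{\mathrm{dR}})$. This projector preserves every local subsystem. We have $\varepsilon\omega_y=\omega_y$, and the hypothesis gives $\varepsilon V_y=V_{Y,y}$. After enlarging $n_0$, we may assume that $\varepsilon$ is defined over $R$ and that $\varepsilon V_y$ is spanned over $R$ by derivatives of $\omega$ along $Y$.

Let $\fp$ be as in the claim, and let $\varphi$ be the Frobenius of $H^m_{\mathrm{cris}}(P_\fp/\Z_p)$. Modulo $p$, the map $\varphi$ factors through $H^m(P_\fp,\sO)$. Its Poincar\'e adjoint $p^m\varphi^{-1}$ reduces to the map
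$$H^m_{\mathrm{dR}}(P_\fp)\to H^0(P_\fp,\Omega^m)\subset H^m_{\mathrm{dR}}(P_\fp)$$
given by the Cartier operator. On $\sH_y$ this is $\eta\mapsto\kappa(\eta)\omega_y$. It commutes with $\varepsilon$, and $\varepsilon$ fixes $\omega_y$, so $\kappa\circ\varepsilon=\kappa$ at $y$.

If $H_p$ vanished on $Y_\fp$, then $\kappa$ would kill all derivatives of $\omega$ along $Y$. It would then kill $\varepsilon V_y$, and hence $V_y$. This contradicts Lemma \ref{cartier}.
\end{proof}

The proof of the next proposition uses the Fourier transform of hypergeometric systems, as in \cite{GKZ}.

\begin{prop}\label{big}
If the configuration is non-defective and $\rank V\ge2$, then the Lie algebra $\fg_V$ of the algebraic monodromy group of $V$ is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$.
\end{prop}

\begin{proof}
Let $X_\sA\subset S^\vee$ be the affine cone over the toric variety of the configuration $(\alpha_j)$, and let $\Xi\subset S$ be the cone over the dual variety. It is an irreducible hypersurface, at whose general point all the $f_i$ have a common zero in $T$.

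\textit{Step 1.} We show that $t_i<1$ for $i\notin I$. Otherwise, for some $i\notin I$, general $f_j$ with $j\in I\cup\{i\}$ have no common zero. By Bernstein's theorem and the criterion for a mixed volume to vanish, there is a subset $J\subset I\cup\{i\}$ such that the differences in the $B_j$, $j\in J$, span a space of dimension less than $|J|$. The closure of the set of $u$ for which the $f_j$, $j\in J$, have a common zero in $T$ is irreducible, is not all of $S$, and contains $\Xi$. So it equals $\Xi$, and the equation of $\Xi$ involves only the coefficients of these $f_j$.

Since $X_\sA$ lies in no coordinate hyperplane, biduality forces $J=\{1,\dots,s\}$. Then $\rank M\le|I|$ and $m=0$. By Lemma \ref{CY}, $\sH$ has rank one, contrary to the assumption.

\textit{Step 2.} Let $\sL$ be the $\mathcal D_S$-module generated by $\omega$ in the direct image of $\pi_*\sH$ under $S^\circ\to S$. The toric boundary and the divisors $\{f_i=0\}$, $i\notin I$, have simple normal crossings on all of $\sC$. By Step 1, the form $\omega\wedge\bigwedge_j du_j$ has order greater than $-1$ along each of them. It is therefore regular on $\sP$.

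So $\omega$ lifts to a section of the degree zero $\mathcal D$-module direct image of $\sO_\sP$ under the projective morphism $\sP\to S$. This direct image is semisimple and regular holonomic by the decomposition theorem \cite{BBD}. Hence so is $\sL$. As $\sL$ is also torsion free, it is the minimal extension of $\sL|_{S^\circ}$.

\textit{Step 3.} The section $\omega$ is killed by the operators
$$\partial^w-\partial^{w'}\quad\Bigl(\sum w_j\alpha_j=\sum w'_j\alpha_j\Bigr),\qquad \sum_jh(\alpha_j)(u_j\partial_j+\sigma_j)\quad(h\text{ linear}).$$
Indeed, these operators send $\Omega$ to exact forms, and residues are horizontal. So they kill the class of $\omega$ on a dense open subset of the general fiber of $\sP$. The restriction to this open subset is injective on $V$, because $V$ is irreducible and a nonzero holomorphic form of top degree has a nonzero class there.

Thus the Fourier transform $\widehat\sL$ is supported on $X_\sA$. Along the open orbit, it is a quotient of the direct image of a connection of rank one on that orbit.

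Suppose that a simple summand of $\widehat\sL$ is supported on the boundary, and let $\omega'$ be the component of $\omega$ in it. There is a linear form $h$, nonnegative and not identically zero on the configuration, such that the $\partial_j$ with $h(\alpha_j)>0$ act nilpotently on $\omega'$. Choose $\partial^w\omega'\ne0$ killed by all these $\partial_j$. The Euler equation for $h$ gives $\sum_jh(\alpha_j)(\sigma_j+w_j)=0$, which is impossible since $\sigma_j>0$. Therefore $\widehat\sL$ is simple, and the conormal variety of $X_\sA$ has multiplicity one in its characteristic cycle.

\textit{Step 4.} The annihilator of $\omega$ is homogeneous for the grading $\deg u_j=1=-\deg\partial_j$. So its initial ideals for the order in $\partial$ and for the degree in $u$ coincide, and $\sL$ and $\widehat\sL$ have the same characteristic cycle in $S\times S^\vee$. The conormal variety of $X_\sA$ is that of $\Xi$. For a minimal extension, its multiplicity is $\rank(g-1)$, where $g$ is the local monodromy around $\Xi$. Hence $\sL|_{S^\circ}$ is irreducible and $g$ is a pseudo-reflection.

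Let $G^0$ be the connected algebraic monodromy group of $\sL|_{S^\circ}$. Since $V$ is a quotient of $\pi^*\sL$, Lemma \ref{irr} shows that it is isomorphic to an irreducible $G^0$-submodule $V'$ of a fiber of $\sL$. Every conjugate $g'$ of $g$ in the monodromy group fixes a nonzero vector of $V'$, because $\dim V'\ge2$. So $g'V'=V'$. The translates of $V'$ span the fiber, so some $g'$ acts nontrivially on $V'$. Now apply (H2) and (H4).
\end{proof}

Write the Hodge decomposition of a fiber of $V$ as $V^0\oplus\dots\oplus V^\ell$, where $V^k$ has type $(m-k,k)$ and $V^\ell\ne0$. We call $k$ the degree. Then $V^0=\C\omega$, and every $V^k$ is nonzero by Griffiths transversality and irreducibility. If $\fg_V$ is orthogonal or symplectic, the invariant form pairs $V^k$ with $V^{\ell-k}$, because the grading normalizes $\fg_V$.

\begin{defn}\label{K3}
The datum, or its configuration, is of \textit{K3 type} if $\ell=2$ and $\fg_V=\mathfrak{so}(V)$. Its Hodge numbers are then $(1,\rank V-2,1)$.
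\end{defn}

\begin{prop}\label{mult}
Suppose that the configuration is a point or is non-defective. There exists a dense open set $U'\subset S'$ over $\Qb$ such that $V_Y$ has multiplicity one in $V|_Y$ for every $Y$ meeting $U'$ with $\dim\psi(Y)\ge\min\{e,2\}$. If the datum is not of K3 type, it is enough that $\dim\psi(Y)\ge\min\{e,1\}$.
\end{prop}

\begin{proof}
In a flat trivialization, the line $\C\omega$ is locally constant along the fibers of $\psi$. So $V_Y=V|_Y$ if $\dim\psi(Y)=e$. We may therefore assume that $\rank V\ge2$ and $\dim\psi(Y)\ge1$, and that $\dim\psi(Y)\ge2$ in the K3 case.

Suppose that the isotypic component of $V_Y$ is $V_Y\otimes W$ with $\dim W\ge2$. Grade the factors so that $\omega=v_0\otimes w_0$ with $v_0$ and $w_0$ of degree zero. Since $V^0$ is a line, $W$ has a nonzero element of positive degree. By Lemma \ref{CY} (2), $\dim V_Y^1\ge\dim\psi(Y)$. It follows that $\ell\ge2$. In the K3 case it follows that $\dim V^2\ge2$, which is absurd. So we may assume that $\ell\ge3$ if $\fg_V$ is orthogonal.

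The orthogonal case with $\rank V=4$ and $\ell=3$ does not occur. Indeed, $\mathcal F=V^0\oplus V^1$ would be a maximal isotropic subbundle. For a local frame $\omega,v$ of $\mathcal F$ we have $\langle\nabla v,v\rangle=0$ and $\langle\nabla v,\omega\rangle=-\langle v,\nabla\omega\rangle=0$. So $\mathcal F$ would be flat. By Proposition \ref{big}, it follows that $\fg_V$ is simple.

Passing to a finite \'etale cover of $S'$, we may assume that the algebraic monodromy group of $H^m(\sP/S',\Q)$ is connected. Exactly one $\Q$-simple ideal $\fg$ of its Lie algebra acts nontrivially on $V$, and $\fg_\C\to\fg_V$ is a graded surjection. By (H2), $\fg$ is a polarizable integral variation of weight zero, whose generic Mumford--Tate group is the adjoint group $G$ of $\fg$. Let $\Phi$ be its period map.

Let $\Sigma_0$ be a proper closed subset containing the one given by (H3) and the locus where the rank of $d\Phi$ is not maximal. The Zariski closure of the union of the $\Qb$-subvarieties of $\Sigma_0$ is defined over $\Qb$. We take for $U'$ the complement of its image in the original $S'$.

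The Hodge decomposition of $\fg$ determines the line $V^0$, so $\dim\Phi(Y)>0$. Hence the smallest special subvariety $Y^{\mathrm{sp}}$ containing $Y$ satisfies \eqref{typical}. Let $\fm\subset\fg_\C$ be the complex Lie algebra of the generic Mumford--Tate group of $Y$, and let $\fg^k$ be the part of $\fg_\C$ that raises degrees by $k$. The idea of the following claim is taken from \cite{BKU}.

\begin{cl}
$\fg^k\subset\fm$ for all $k\ge2$.
\end{cl}

\begin{proof}[Proof of Claim]
Near a general point of $Y^{\mathrm{sp}}$, the image of a local lift of $\Phi$ is a smooth horizontal germ $\Sigma$ in the compact dual $\check D$. By \eqref{typical}, it meets $\check D_Y$ in the expected dimension. The manifold $\{(g,x)\in G(\C)\times\check D_Y\mid gx\in\Sigma\}$ therefore has a fiber of the expected dimension over $g=1$, and its image in $G(\C)$ contains an open set. By Sard's theorem, some translate $g\check D_Y$ meets $\Sigma$ transversally at a point.

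The horizontal distribution is $G(\C)$-invariant and $\check D_Y$ is homogeneous. So at every point of $\check D_Y$, its tangent space and the horizontal subspace span the tangent space of $\check D$. At a point of $D_Y$ these three spaces are $\bigoplus_{k\ge1}(\fm\cap\fg^k)$, $\fg^1$ and $\bigoplus_{k\ge1}\fg^k$.
\end{proof}

By (H2), the monodromy algebra of $Y$ is a semisimple ideal of $\fm$, and $\fm$ is the sum of this ideal and its centralizer. Together with the claim, this gives
\begin{equation}\label{incl}
\fg^k\omega\subset\fm\omega\subset V_Y\otimes w_0+v_0\otimes W\qquad(k\ge2).
\end{equation}
Let $v\in V_Y$ and $w\in W$ be nonzero homogeneous elements of positive degree. Then $v\otimes w$ has degree at least two and does not lie in the right-hand side of \eqref{incl}. If $\fg_V$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$, then $\fg_V\omega=V$, and this is a contradiction.

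If $\fg_V=\mathfrak{so}(V)$, then $\fg_V\omega=\omega^\perp=V^0\oplus\dots\oplus V^{\ell-1}$. So all such products $v\otimes w$ lie in the line $V^\ell$. Thus $V_Y$ and $W$ have dimension two, and $\deg v=1$. By \eqref{incl}, $V^2\oplus\dots\oplus V^{\ell-1}$ is contained in the line $\C(v_0\otimes w)$. Hence $\ell=3$ and $\dim V^1=\dim V^2=1$. This is the case excluded above.
\end{proof}

\section{The correspondence when the defining equations are general}

We now combine the results of the previous section.

\begin{thm}\label{main}
Suppose that a principal configuration is a union $\sA_1\sqcup\dots\sqcup\sA_q$ of subsets with linearly independent spans, each of which is a point or is non-defective. Then there exist a dense Zariski open set $U\subset\mathbf S$ and smooth morphisms $\psi_k:U\to\A^{e_k}$, all defined over $\Qb$, such that $(\A^n;Z_\gamma)$ is of dense sharply $F$-pure type at $0$ for every $\gamma\in U(\C)$ with
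$$\trdeg_\Q\Q(\psi_k(\gamma))\ge\min\{e_k,2\}\qquad(k=1,\dots,q).$$
If $\sA_k$ is not of K3 type, then $2$ can be replaced by $1$ in the $k$-th condition.
\end{thm}

\begin{proof}
The weighting restricts to a datum on each $\sA_k$. Let $S'_k\to S_k^\circ$, $\psi_k$ and $H_{p,k}$ be the objects attached to it, and let $U'_k$ be given by Proposition \ref{mult}. Choose a dense open set $U_k\subset S_k^\circ$ whose inverse image lies in $U'_k$. Let $U$ be the set of points of $\mathbf S$ with nonzero coordinates that project into every $U_k$.

Let $\gamma$ be as in the statement, and lift its $k$-th projection to $\gamma_k\in S'_k(\C)$. Let $Y_k$ be a smooth affine open subset of the $\Qb$-Zariski closure of $\gamma_k$. Then $\dim\psi_k(Y_k)=\trdeg_\Q\Q(\psi_k(\gamma))$. By Propositions \ref{mult} and \ref{frob}, there is a number field $K'$ such that each $H_{p,k}$ is nonzero on the reductions of $Y_k$ for almost all $p$ that split completely in $K'$. We may enlarge $K'$ to contain the $N'$-th roots of unity for any given $N'$.

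Let $B\subset\C$ be a finitely generated ring containing $\sO_{K'}$ and the coordinates of $\gamma$ and of the $\gamma_k$. The point $\gamma_k$ defines a dominant map from $\Spec B$ to a model of $Y_k$. After localizing $B$, these maps are flat. Almost all reductions of $Y_k$ are integral. So, by flatness, $H_{p,k}(\gamma)$ is a nonzerodivisor in $B/pB$ for almost all $p$ that split completely in $K'$.

By Lemma \ref{hasse} (2), $H_p(\gamma)$ is then nonzero on a dense open subset of $\Spec B/pB$. There are infinitely many such $p$, so the closed points of these open sets are dense in $\Spec B$. By Lemma \ref{hasse} (3), $\gamma$ is good.
\end{proof}

\begin{cor}\label{forms}
Let $d\ge n\ge2$. There exists a dense Zariski open set $U$ of forms of degree $d$ in $n$ variables with the following property. If $f\in U(\C)$ is not $GL_n(\C)$-equivalent to a form with coefficients in $\Qb$, then $\fpt_0(f_\fp)=\lct_0(f)$ for a dense set of reductions $f_\fp$ of $f$.
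\end{cor}

\begin{proof}
Both thresholds are at most $n/d$, so it suffices to show that $f$ is good for $\tau_1=n/d$. Give all monomials of degree $d$ the same weight, with total $n/d$. This is a principal weighting with $b=\mathbf 1$. Its configuration is non-defective, since the singular forms make up a hypersurface.

If $d=n$, then $\omega$ is the volume form of $\{f=0\}\subset\mathbb P^{n-1}$. If $d>n$, it pulls back to the form $y^{-n}\sum_i(-1)^ix_i\,dx_1\cdots\widehat{dx_i}\cdots dx_n$ on $\{y^d=f\}\subset\mathbb P^n$, up to sign. Let $\mathcal R$ be the Jacobian ring of a smooth form $f$. By Griffiths' description of the cohomology of hypersurfaces, in both cases $V^k=\mathcal R_{kd}$, and $\nabla$ acts on the graded pieces by multiplication up to nonzero constants. So $\ker d\psi$ is the degree $d$ part of the Jacobian ideal, which is the tangent space of the $GL_n$-orbit.

The components of the fibers of $\psi$ are thus open subsets of orbits. If $\psi(f)$ is algebraic, the orbit of $f$ therefore contains a $\Qb$-point. Theorem \ref{main} now proves the corollary unless the datum is of K3 type.

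In the K3 case $\dim\mathcal R_{2d}=1$, so $2d$ is the socle degree $n(d-2)$, and $(n,d)$ is $(3,6)$ or $(4,4)$. By Lemma \ref{cartier}, $H_p$ is then the Hasse invariant of a K3 surface, namely the double plane branched along $f$ or the quartic $\{f=0\}$. Choose an algebraic point of $S^\circ$ in the $\Qb$-Zariski closure $Y$ of $f$. By \cite[Theorem 0.1]{BZ}, the K3 surface at this point is ordinary at a set of primes of density one in some number field. Hence, for any $N'$, the polynomial $H_p$ is nonzero on $Y_\fp$ for infinitely many $\fp$ with $p\equiv1\bmod N'$. As in the proof of Theorem \ref{main}, $f$ is good.
\end{proof}

The coefficient of $(x_1\cdots x_n)^{p-1}$ in $f^{(p-1)n/d}$ does not change if terms of degree greater than $d$ are added to $f$. So Corollary \ref{forms} also holds for every polynomial whose part of lowest degree is such a form.

\begin{rem}\label{limits}
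One would like the conclusion of Theorem \ref{main} for all configurations and all $\gamma\in U(\C)$. Three cases are not covered.

(1) The point $\psi_k(\gamma)$ is algebraic and $e_k>0$. For quintic forms in five variables, this is the question whether a quintic threefold over a number field has a nonzero Hasse invariant at infinitely many primes. Our method differentiates along $Y$ and gives nothing here.

(2) The configuration $\sA_k$ is of K3 type, $e_k\ge2$ and $\psi_k(\gamma)$ has transcendence degree one. We have treated only the two instances that occur in Corollary \ref{forms}.

(3) The principal configuration has no decomposition as in Theorem \ref{main}. Theorems \ref{pencil} and \ref{spare} and Proposition \ref{frob} still apply, but we have not proved the analogue of Proposition \ref{mult}.

We also do not give explicit equations for the complement of $U$.
\end{rem}

\end{document}
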